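\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\step}[1]{\medskip\noindent{\bf\textsf{#1}}}

\title{\bf\Large The Maximum Order of a Reduced Graph of Given Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph reduced if the rows of its adjacency matrix are non-zero and pairwise distinct.
We prove that if this matrix has real rank $r$, then the graph has at most $2^{(r+2)/2}-2$ vertices for even $r$ and at most $5\cdot2^{(r-3)/2}-2$ vertices for odd $r$. This settles a conjecture of Akbari, Cameron, and Khosrovshahi. We also determine the graphs attaining the bound; up to isomorphism, there are exactly $\lfloor r/2\rfloor$ of them. The proof uses no computer calculation.

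\vspace{5mm}
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C35, 15A03.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with adjacency matrix $A(G)$. We write $|G|$ for its {\sl order}, that is, its number of vertices, and $\rank(G)$ for its {\sl rank}, that is, the rank of $A(G)$ over the reals. Adding an isolated vertex, or a copy of an existing vertex, leaves the rank unchanged. So the order can be bounded in terms of the rank only for {\sl reduced} graphs, those in which the neighborhoods of the vertices are non-empty and pairwise distinct.

Kotlov and Lov\'asz \cite{lov} showed that a reduced graph of rank $r$ has $O(2^{r/2})$ vertices, and they gave a doubling construction which attains this order of magnitude. Their work arose from the comparison of rank and chromatic number, a question tied to the log-rank conjecture of Lov\'asz and Saks \cite{ls}. The exact answer was predicted by Akbari, Cameron, and Khosrovshahi \cite{akb}.

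\begin{conj}\label{ackconj}
If $G$ is a reduced graph of rank $r\geqslant2$, then $|G|\leqslant m(r)$, where
$$m(r)=\left\{\begin{array}{ll}
2^{(r+2)/2}-2 & \text{for even $r$},\\
5\cdot2^{(r-3)/2}-2 & \text{for odd $r$}.
\end{array}\right.$$
\end{conj}

Reduced graphs of rank $r$ and order $m(r)$ exist for all $r\geqslant2$, see \cite{akb,lov}. The closest approach to the conjecture is due to Ghorbani, Mohammadian, and Tayfeh-Rezaie \cite{gmt}. Using bounds for spherical codes, they proved that it holds for all ranks provided that it holds for $r\leqslant46$, and they obtained the unconditional bound $8m(r)+14$. Computer searches have covered $r\leqslant9$ \cite{akb,esm,gmt}, and the conjecture is still listed as open in \cite{kra}.

In this article, we prove Conjecture \ref{ackconj} for every $r$ and find all the extremal graphs (Theorems \ref{mainthm} and \ref{count}). After the addition of an isolated vertex, the extremal graphs of rank $r$ lie in a single switching class. We also show that $m(r)$ is the sharp bound in the analogous problem for the matrix $A(G)+I$ (Corollary \ref{closed}).

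Our induction follows the plan of \cite{lov} and \cite{gmt}: delete as few vertices as possible so that duplicated vertices appear, and study what is left. In particular, Steps 1--4 in the proof of Theorem \ref{aslasl} are adapted from the analysis of a minimal counterexample in \cite{gmt}. There are two new ingredients. First, we work in a setting invariant under the switching of van Lint and Seidel \cite{sei}, in which adjacent and non-adjacent pairs play the same role. Second, we replace spherical codes by the familiar count of pairwise sums modulo $2$ that bounds binary Sidon sets. In our setting this count is effective from rank $4$ on.

Several related results are known. Haemers and Peeters \cite{ham} established the conjecture, and described the extremal graphs, in the presence of an induced subgraph $\frac r2K_2$ or $\frac{r-3}2K_2+K_3$. Sharp bounds for trees, bipartite graphs, and triangle-free graphs were found in \cite{bip,tri}. A theorem of Kupavskii and Weltge \cite{kup} on $(0,1)$-matrices which need not be symmetric implies that $(|G|+1)^2\leqslant(r+1)2^r$ for reduced $G$ of rank $r$. None of these results is used below.

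\section{Notation and Preliminaries}\label{prel}

The symbols $I$, $J$, and $\bj$ stand for the identity matrix, the all one matrix, and the all one vector, and $\col(M)$ is the column space of $M$. For a graph $G$, let $G^+$ be $G$ together with a new isolated vertex. Two graphs are {\sl switching equivalent} if their matrices $J-2A$ are obtained from each other by simultaneous permutations and sign changes of rows and columns.

By a {\sl space} we mean a finite-dimensional real vector space with a non-degenerate symmetric bilinear form $\ip{\cdot}{\cdot}$, which may be indefinite. A vector $z$ is {\sl isotropic} if $z\neq0$ and $\ip zz=0$. For a finite set $Z$ of vectors, $\rank(Z)$ is the rank of its Gram matrix. If $z$ is an isotropic vector of a space $F$, then $z$ lies in the radical of the hyperplane $z^\perp$ of $F$. Hence
\begin{equation}\label{drop}
\rank(Z)\leqslant\dim F-2\quad\text{whenever } Z\subseteq z^\perp.
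\end{equation}

A {\sl configuration of rank} $k\geqslant1$ is a finite set $X$ spanning a $k$-dimensional space such that
$$\ip xx=1,\qquad \ip x{x'}=\pm1,\qquad x'\neq-x\qquad\text{for all } x,x'\in X.$$
Its Gram matrix is a symmetric $(\pm1)$-matrix of rank $k$ with unit diagonal and no two proportional rows. Conversely, every such matrix $M$, say of order $N$, is the Gram matrix of a configuration of rank $k$, namely the image of the standard basis in $\mathbb{R}^N/\ker M$. To {\sl re-sign} $X$ is to replace some of its members by their negatives. Configurations $X$ and $X'$ are {\sl equivalent} if some isometry maps $X\cup-X$ onto $X'\cup-X'$. This happens exactly when their Gram matrices differ by simultaneous permutations and sign changes.

The {\sl support} of a vector $z$ is $\supp(z)=\{x\in X\,|\,\ip zx\neq0\}$. It is empty only for $z=0$. For $Z\subseteq X$, two distinct members $z,z'$ of $Z$ are {\sl duplicates in} $Z$ if $z-z'$ or $z+z'$ is orthogonal to $Z$, in other words, if their rows in the Gram matrix of $Z$ are proportional. This splits $Z$ into {\sl duplication classes}, where classes of size one are allowed. If $Z$ is non-empty, then keeping one row and column from each class yields the Gram matrix of a configuration of rank $\rank(Z)$.

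Given $x_0\in X$, re-sign $X$ so that $\ip{x_0}x=1$ for all $x\in X$. Let $G(X,x_0)$ be the graph on $X\setminus\{x_0\}$ in which $x$ and $x'$ are adjacent if $\ip x{x'}=-1$.

\begin{lem}\label{dict}
Let $r\geqslant1$. The reduced graphs of order $n$ and rank $r$ are precisely the graphs $G(X,x_0)$, where $X$ is a configuration of size $n+1$ and rank $r+1$.
\end{lem}

\begin{proof}
The symmetric $(\pm1)$-matrices with unit diagonal and a distinguished all one row are the matrices $M=J-2A(G^+)$, where $G$ is a graph. Subtracting that row from the other rows shows that $\rank(M)=\rank(G)+1$. Since $M$ has an all one column, proportional rows of $M$ are equal. Finally, the rows of $M$ are distinct if and only if $G$ is reduced.
\end{proof}

Put $g(1)=g(2)=1$ and $g(k)=m(k-1)+1$ for $k\geqslant3$. The first values of $g$ are $1,1,3,4,7,9,15,19$, and
\begin{equation}\label{rec}
g(k)=2g(k-2)+1\quad\text{for $k=3$ and for all $k\geqslant5$}.
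\end{equation}

\begin{lem}\label{num}
The function $g$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] If $k\geqslant3$, then $g(k-1)<g(k)$ and $2g(k-2)<g(k)$.
\item[{\rm (ii)}] If $k\geqslant5$, then $\binom{g(k)}2>2^{k-1}$.
\item[{\rm (iii)}] If $a,b\geqslant3$ and $(a,b)\neq(3,3)$, then $g(a)+g(b)\leqslant g(a+b-2)+1$.
\end{itemize}
\end{lem}

\begin{proof}
The difference $g(b+1)-g(b)$ equals $3$ for $b=4$ and $2$ for $b=5$, and by (\ref{rec}) it doubles when $b\geqslant4$ is increased by $2$. So it is at least $2$ for all $b\geqslant4$. Together with (\ref{rec}) and the first values, this gives (i). Part (ii) reads $21>16$ and $36>32$ for $k=5,6$, and it follows in general from (\ref{rec}) and $\binom{2n+1}2>4\binom n2$. For (iii), let $a\leqslant b$. If $a=3$, then the assertion is $g(b+1)-g(b)\geqslant2$ with $b\geqslant4$. If $a\geqslant4$, then $g(a+b-2)\geqslant g(b+2)>2g(b)\geqslant g(a)+g(b)$.
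\end{proof}

We next express the doubling construction of \cite{lov} in this language. Let $S$ be a configuration spanning a space $U$. Form the orthogonal direct sum of $U$ and a plane with basis $y,t$, where $\ip yy=0$ and $\ip yt=\ip tt=1$. Then
$$D(S)=\{u+y\,|\,u\in S\}\cup\{u-y\,|\,u\in S\}\cup\{t\}$$
is a configuration of size $2|S|+1$ and rank $\rank(S)+2$. Its equivalence class depends only on that of $S$. Let $X_1$ be the configuration with one member, let $X_4$ be the one with the $4\times4$ Gram matrix $2I-J$, and put $X_k=D(X_{k-2})$ for $k=3$ and for $k\geqslant5$. Thus $X_k$ has rank $k$ and size $g(k)$.

The Gram matrix of $X_{r+1}$ is $J-2A(\Gamma_r)$ for the following graphs $\Gamma_r$. We have $\Gamma_0=K_1$ and $\Gamma_3=K_4$. The graph $\Gamma_{r+2}$ is obtained from $\Gamma_r$ by replacing each vertex with two non-adjacent copies, and then adding one vertex joined to the second copy of every vertex.

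\begin{lem}\label{small}
There is no configuration of rank $2$. For $k\in\{1,3,4\}$, every configuration of rank $k$ is equivalent to $X_k$.
\end{lem}

\begin{proof}
The case $k=1$ is clear. Let $G$ be a reduced graph of rank $1$, $2$, or $3$. Over $\mathbb{F}_2$, the matrix $A(G)$ is alternating, so its rank is even. This rank does not exceed the real rank and is therefore at most $2$. As the rows are non-zero and distinct, $|G|\leqslant3$. Hence $G$ is $K_2$ or $K_3$, of rank $2$ or $3$, respectively. Now apply Lemma \ref{dict}.
\end{proof}

\begin{lem}\label{norm}
Let $X$ be equivalent to $X_k$, and let $z$ be a vector in its span with $\ip zx=\pm1$ for all $x\in X$. Then $\ip zz\in\{1,2,-2,-3\}$.
\end{lem}

\begin{proof}
We may take $X=X_k$. If $k=1$, then $\ip zz=1$. If $k=4$, then the Gram matrix $M=2I-J$ has inverse $M/4$. Writing $\varepsilon$ for the vector of the four numbers $\ip zx$, we get
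$$\ip zz=\varepsilon^\top M^{-1}\varepsilon=2-\tfrac14(\bj^\top\varepsilon)^2\in\{2,1,-2\}.$$
Otherwise $X=D(S)$ with $S=X_{k-2}$, and we use induction. Write $z=z_0+\lambda y+\mu t$ with $z_0\in U$. The numbers $\ip{z_0}u+\mu$ and $\ip{z_0}u-\mu$, for $u\in S$, and $\lambda+\mu$ all belong to $\{1,-1\}$. So $\mu\in\{0,\pm1\}$. If $\mu=0$, then $\ip zz=\ip{z_0}{z_0}$, and the induction hypothesis applies to $z_0$. If $\mu=\pm1$, then $z_0$ is orthogonal to $S$ and so $z_0=0$. In this case $\ip zz=2\mu(\lambda+\mu)-\mu^2\in\{1,-3\}$.
\end{proof}

\section{Isotropic vectors}

The aim of this section is the following lemma, which takes the place of the estimates for spherical codes in \cite{gmt}.

\begin{lem}\label{half}
Let $X$ be a configuration of size $N$ and rank $k$ with $\binom N2>2^{k-1}$. Then there is an isotropic vector $y$ with $|\supp(y)|\leqslant(N-4)/2$.
\end{lem}

We first find four members of $X$ in a special position.

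\begin{lem}\label{four}
Under the hypothesis of Lemma \ref{half}, after a suitable re-signing, $X$ has distinct members $x_1,x_2,x_3,x_4$ such that
\begin{itemize}
\item[{\rm (i)}] $\ip{x_i}{x_j}=1$ for all $i$ and $j$;
\item[{\rm (ii)}] for every $x\in X$, an even number of the four values $\ip{x_i}x$ equal $-1$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $x_0\in X$ and re-sign $X$ so that $\ip{x_0}x=1$ for all $x\in X$. Let $L$ be the additive group generated by the vectors $x-x_0$ with $x\in X$. The injective linear map $z\mapsto(\ip zx)_{x\in X}$ sends $L$ into $\mathbb{Z}^N$, and $L$ lies in the $(k-1)$-dimensional subspace $x_0^\perp$. So $L$ is free abelian of rank at most $k-1$, and $|L/2L|\leqslant2^{k-1}$. For $x,x'\in X$, we have
$$\ip{x-x_0}{x'-x_0}=\ip{x-x_0}{x'}=\ip x{x'}-1\in\{0,-2\},$$
and the value is $0$ if $x=x'$. Consequently,
\begin{equation}\label{div}
\ip \ell x\in2\mathbb{Z}\quad\text{and}\quad\ip\ell\ell\in4\mathbb{Z}\qquad\text{for all }\ell\in L\text{ and }x\in X.
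\end{equation}

Assign to each two-element subset $\{x,x'\}$ of $X$ the class of $x+x'-2x_0$ in $L/2L$. By hypothesis, two different subsets $\{x_1,x_2\}$ and $\{x_3,x_4\}$ receive the same class. They are disjoint. Indeed, if $x_2=x_4$, say, then $x_1-x_3\in2L$. By (\ref{div}), every $\ip{x_1-x_3}x$ is then divisible by $4$ and hence is zero, which gives $x_1=x_3$.

The vector $w=x_1+x_2+x_3+x_4-4x_0$ belongs to $2L$. For $x\in X$, the number $\ip wx$ is $-2$ times the number of indices $i$ with $\ip{x_i}x=-1$, and it is divisible by $4$ by (\ref{div}). This proves (ii).

Let $Q$ be the graph on $\{x_1,x_2,x_3,x_4\}$ whose edges are the pairs with product $-1$, and let $e$ be its number of edges. By (ii), all degrees of $Q$ are even. Moreover, $\ip ww=-4e$ is divisible by $16$ by (\ref{div}), so $e\in\{0,4\}$. Thus $Q$ is either edgeless or a $4$-cycle. In the first case (i) holds. In the second case, we replace two opposite vertices of the cycle by their negatives. This achieves (i) and preserves (ii).
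\end{proof}

\begin{proof}[Proof of Lemma \ref{half}]
Re-signing does not affect the sizes of supports. Take $x_1,\ldots,x_4$ as in Lemma \ref{four} and put
$$y_1=x_1+x_2-x_3-x_4,\quad y_2=x_1-x_2+x_3-x_4,\quad y_3=x_1-x_2-x_3+x_4.$$
By (i), each $y_j$ is orthogonal to $x_1,\ldots,x_4$, and therefore $\ip{y_j}{y_j}=0$. By (ii), for every $x\in X$, the vector $(\ip{x_i}x)_{i=1}^4$ is, up to sign, one of the pairwise orthogonal vectors
$$(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).$$
Hence $y_1,y_2,y_3$ have pairwise disjoint supports. The sum of any two of them has the form $2(x_1-x_i)$ with $i\neq1$, so at most one of them is zero. We thus have two isotropic vectors whose supports are disjoint subsets of $X\setminus\{x_1,x_2,x_3,x_4\}$, and the smaller support has the required size.
\end{proof}

\section{Main Results}

We first solve the extremal problem for configurations and then return to graphs.

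\begin{thm}\label{aslasl}
Every configuration $X$ of rank $k$ satisfies $|X|\leqslant g(k)$. Equality holds if and only if $X$ is equivalent to $X_k$.
\end{thm}

\begin{proof}
We use induction on $k$. By Lemma \ref{small}, we may assume that $k\geqslant5$. Put $N=|X|$ and $h=g(k-2)$, and suppose that $N\geqslant g(k)=2h+1$. It suffices to show that $X$ is equivalent to $X_k$. Since $g$ is non-decreasing, the induction hypothesis gives the following fact.
\begin{itemize}
\item[$(*)$] A non-empty subset of $X$ of rank at most $j$, where $j<k$, has at most $g(j)$ duplication classes.
\end{itemize}

By Lemmas \ref{num}\,(ii) and \ref{half}, isotropic vectors exist. Choose one, $y$, whose support $T$ is as small as possible, and put $\tau=|T|$ and $H=X\setminus T$. Lemma \ref{half} shows that
\begin{equation}\label{big}
|H|=N-\tau\geqslant\frac{N+4}2>h+2.
\end{equation}
On the other hand, $H\subseteq y^\perp$, so $H$ has at most $h$ duplication classes by (\ref{drop}) and $(*)$. We proceed in four steps.

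\step{Step 1.} After scaling $y$ and re-signing $X$, we have $\ip yt=1$ for all $t\in T$, and every duplication class of $H$ with more than one member has the form $\{u+y,u-y\}$ with $u$ orthogonal to $T\cup\{y\}$.

Let $w,w'$ be duplicates in $H$, and let $z=w\pm w'$ be orthogonal to $H$. Then $z\neq0$. As $z$ lies in the span of $H$, we have $\ip zz=\ip zy=0$. So, for every real $\lambda$, the vector $z-\lambda y$ is zero or isotropic, and its support is contained in $T$. We can choose $\lambda$ so that this support misses a member of $T$. The minimality of $T$ then forces $z=\lambda y$.

By (\ref{big}), at least one such $z$ exists, and its products with members of $X$ lie in $\{0,\pm2\}$. Hence we can scale $y$ and re-sign $T$ so that $\ip yt=1$ for all $t\in T$. Now every $z$ as above equals $\pm2y$. Thus, if $w'$ is a duplicate of $w$, then $w'$ or $-w'$ is one of $w+2y$ and $w-2y$. Only one of these two vectors has product $\pm1$ with a fixed member of $T$, so $w$ has at most one duplicate. After re-signing $w'$ if necessary, we have $\{w,w'\}=\{u+y,u-y\}$, where $u=(w+w')/2$. Clearly $\ip uy=0$. For $t\in T$, both $\ip ut+1$ and $\ip ut-1$ belong to $\{1,-1\}$, so $\ip ut=0$.

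\medskip
Let $S$ be the set of the vectors $u$ from Step 1, one for each class of size two, and let $P$ be the union of the classes of $H$ of size one. Put $s=|S|$ and $p=|P|$. Let $U$ be the span of $S$, and put $a=\dim U$ and $b=k-a$. Note that $T\cup\{y\}\subseteq U^\perp$.

\step{Step 2.} We have $s\geqslant3$, $\tau+s\geqslant h+1$, and $p<\tau$. No isotropic vector is orthogonal to all of $S\cup T\cup\{y\}$.

We know that $s+p\leqslant h$, $|H|=2s+p$, and $N=\tau+2s+p\geqslant2h+1$. Hence $s\geqslant|H|-h>2$ by (\ref{big}). Also,
$$\tau+s=N-(s+p)\geqslant h+1\quad\text{and}\quad\tau-p=N-2(s+p)\geqslant1.$$
A vector orthogonal to $S\cup T\cup\{y\}$ has its support in $P$. Since $p<\tau$, it cannot be isotropic.

\step{Step 3.} The subspaces $U$ and $U^\perp$ are non-degenerate, and $S$ is a configuration of rank $a$. Moreover, $b\geqslant2$, $a\geqslant3$, and $s\leqslant g(a)$.

A non-zero vector of $U\cap U^\perp$ would be isotropic and orthogonal to $S\cup T\cup\{y\}$, contrary to Step 2. So $U$ and $U^\perp$ are non-degenerate and complementary. For $u,u'\in S$, we have $\ip u{u'}=\ip{u+y}{u'+y}$, and $u'\neq-u$ because $u'-y\neq-(u+y)$. Thus $S$ is a configuration of rank $a$. The space $U^\perp$ contains the isotropic vector $y$, so $b\geqslant2$. The induction hypothesis gives $s\leqslant g(a)$, and then $s\geqslant3$ implies that $a\geqslant3$.

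\step{Step 4.} If $t,t'$ are duplicates in $T$, then $t+t'$ is orthogonal to $T$ and $\rank(T)\leqslant b-2$. Each duplication class of $T$ has at most two members.

The difference of two distinct members of $T$ is orthogonal to $S\cup\{y\}$. If it were also orthogonal to $T$, then it would be isotropic, contrary to Step 2. So, for duplicates $t,t'$, it is the sum $t+t'$ which is orthogonal to $T$. This sum is an isotropic vector of $U^\perp$, and (\ref{drop}) gives $\rank(T)\leqslant b-2$. If $t$ had a second duplicate $t''$, then $t'-t''=(t+t')-(t+t'')$ would be orthogonal to $T$, which we have just excluded.

\medskip
We now distinguish two cases.

\step{Case 1.} $b=2$.

Since $\rank(T)\geqslant1$, Step 4 shows that $T$ has no duplicates. So $\tau\leqslant g(2)=1$ by $(*)$, say $T=\{t\}$, and $p=0$ by Step 2. The vectors $y,t$ form a basis of $U^\perp$ with $\ip yy=0$ and $\ip yt=\ip tt=1$. Therefore $X=D(S)$. From $2s+1=N\geqslant2h+1$ we get $s\geqslant g(k-2)$. By the induction hypothesis, $S$ is equivalent to $X_{k-2}$, and so $X$ is equivalent to $X_k$.

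\step{Case 2.} $b\geqslant3$.

We show that this case does not occur. We first claim that $\tau<g(b)$. If $T$ has duplicates, then $\tau\leqslant2g(b-2)<g(b)$ by Step 4, $(*)$, and Lemma \ref{num}\,(i). Suppose that $T$ has no duplicates and $\tau\geqslant g(b)$. Since $g(b-1)<g(b)$, it follows from $(*)$ that $\rank(T)=b$. So $T$ is a configuration spanning $U^\perp$, and it is equivalent to $X_b$ by the induction hypothesis. But $y\in U^\perp$ satisfies $\ip yy=0$ and $\ip yt=1$ for all $t\in T$, contrary to Lemma \ref{norm}. This proves the claim.

Steps 2 and 3 now give
$$g(a+b-2)+1=h+1\leqslant s+\tau\leqslant g(a)+g(b)-1.$$
By Lemma \ref{num}\,(iii), this forces $a=b=3$. Then $k=6$, $h=4$, $s=3$, and $\tau=2$. As $N\geqslant9$ and $p<\tau$, we also have $p=1$. Write $T=\{t,t'\}$ and $P=\{w\}$.

The Gram matrix of $T$ has rank $1$, so $t$ and $t'$ are duplicates in $T$, and $\ip t{t'}=-1$ by Step 4. The vector $v=(t-t')/2$ satisfies $\ip vv=1$ and is orthogonal to $U$ and to $y$. Comparing dimensions, we see that $y^\perp=U\oplus\mathbb{R}y\oplus\mathbb{R}v$. Write
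$$w=w_0+\lambda y+\mu v,\qquad w_0\in U.$$
Here $\mu=\ip wv\in\{0,\pm1\}$. If $\mu=0$, then $H\subseteq U\oplus\mathbb{R}y$ has rank at most $3$. This contradicts $(*)$, because $H$ has four duplication classes and $g(3)=3$. So $\mu=\pm1$, and $\ip ww=1$ yields $\ip{w_0}{w_0}=0$. However, $\ip{w_0}u=\ip w{u+y}=\pm1$ for all $u\in S$, and $S$ is equivalent to $X_3$ by Lemma \ref{small}. This contradicts Lemma \ref{norm} and completes the proof.
\end{proof}

Our main theorem follows at once.

\begin{thm}\label{mainthm}
Let $G$ be a reduced graph of rank $r\geqslant2$. Then $|G|\leqslant m(r)$, with equality if and only if $G^+$ is switching equivalent to $\Gamma_r$. In particular, Conjecture \ref{ackconj} is true.
\end{thm}

\begin{proof}
By Lemma \ref{dict}, $J-2A(G^+)$ is the Gram matrix of a configuration $X$ of size $|G|+1$ and rank $r+1$. Theorem \ref{aslasl} gives $|G|+1\leqslant g(r+1)=m(r)+1$. Equality holds exactly when $X$ is equivalent to $X_{r+1}$, whose Gram matrix is $J-2A(\Gamma_r)$.
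\end{proof}

The extremal graphs of rank $r$ are thus the graphs $G(X_{r+1},x)$ with $x\in X_{r+1}$. Each is obtained from $\Gamma_r$ by switching so as to isolate a vertex and then deleting that vertex. We now count them.

\begin{thm}\label{count}
For every $r\geqslant2$, there are exactly $\lfloor r/2\rfloor$ pairwise non-isomorphic reduced graphs of rank $r$ and order $m(r)$.
\end{thm}

\begin{proof}
An {\sl automorphism} of a configuration $X$ is an isometry which permutes $X\cup-X$. A bijection between configurations which preserves the Gram matrix extends to an isometry. Hence $G(X,x)$ and $G(X,x')$ are isomorphic if and only if some automorphism maps $x$ to $\pm x'$. So we have to count the orbits of the automorphism group on the members of $X_{r+1}$, taken up to sign. For $r=2$ and $r=3$ there is one orbit, since the only graphs are $K_2$ and $K_3$.

Let $r\geqslant4$ and write $X_{r+1}=D(S)$ with $S=X_{r-1}$. The vectors $u\pm y$ span the hyperplane $y^\perp$, which does not contain $t$. For distinct $u,u'\in S$, we have $(u+y)-(u-y)=(u'+y)-(u'-y)$. So $t$ is the only member of $D(S)$ outside the span of the other members. Therefore every automorphism maps $t$ to $\pm t$ and preserves $y^\perp$. It then maps $y$ to $\pm y$, preserves $U=\{y,t\}^\perp$, and induces an automorphism of $S$.

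Conversely, every automorphism of $S$ extends to one of $D(S)$ fixing $y$ and $t$. The extension of $-I$ maps $u+y$ to $-(u-y)$. It follows that the orbits for $D(S)$ are $\{t\}$ and the sets $\{u\pm y\,|\,u\in O\}$, where $O$ is an orbit for $S$. The number of orbits thus increases by one from $r-2$ to $r$, as required.
\end{proof}

We close with the counterpart of Theorem \ref{mainthm} for the eigenvalue $-1$.

\begin{cor}\label{closed}
Let $G$ be a graph whose vertices have pairwise distinct closed neighborhoods, and suppose that $A(G)+I$ has rank $r\geqslant2$. Then $|G|\leqslant m(r)$, and this bound is attained for every $r$.
\end{cor}

\begin{proof}
Put $B=A(G)+I$ and $M=2B-J$. Then $M$ is a symmetric $(\pm1)$-matrix with unit diagonal and distinct rows, and $\rank(M)\leqslant r+1$.

Suppose first that two rows of $M$ are opposite. Then $\bj\notin\col(M)$, while the corresponding two columns of $B$ add up to $\bj$. Thus $\col(B)=\col(M)\oplus\mathbb{R}\bj$ and $\rank(M)=r-1$. Each class of proportional rows of $M$ has at most two members. So Theorem \ref{aslasl} and Lemma \ref{num}\,(i) give $|G|\leqslant2g(r-1)\leqslant g(r+1)-1=m(r)$.

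Otherwise, $M$ is the Gram matrix of a configuration $X$. Suppose that $|G|>m(r)$. By Theorem \ref{aslasl} and Lemma \ref{num}\,(i), $X$ has rank $r+1$ and is equivalent to $X_{r+1}$. As $\rank(M)>\rank(B)$, there is a vector $c$ with $Bc=0$ and $Mc\neq0$. Since $Mc=-(\bj^\top c)\bj$, we may scale $c$ so that $\bj^\top c=-1$ and $Mc=\bj$. Then $z=\sum_{x\in X}c_xx$ satisfies $\ip zx=1$ for all $x\in X$ and $\ip zz=c^\top Mc=-1$, contrary to Lemma \ref{norm}.

For $r=3$, the edgeless graph on three vertices attains the bound. For $r\neq3$, let $M_0$ be the Gram matrix of $X_{r-1}$ and define $G$ by
$$2\big(A(G)+I\big)-J=\left[\begin{array}{rr}M_0&-M_0\\-M_0&M_0\end{array}\right].$$
This matrix has distinct rows, some of them opposite, and it has rank $r-1$. As above, $A(G)+I$ has rank $r$, and $|G|=2g(r-1)=m(r)$ by (\ref{rec}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{akb} S. Akbari, P.J. Cameron, and G.B. Khosrovshahi, Ranks and signatures of adjacency matrices, unpublished manuscript.

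\bibitem{esm} H. Esmailian, E. Ghorbani, S. Hossein Ghorban, and G.B. Khosrovshahi, Maximal graphs with respect to rank, arXiv:1903.07355.

\bibitem{bip} E. Ghorbani, A. Mohammadian, and B. Tayfeh-Rezaie, Maximum order of trees and bipartite graphs with a given rank, {\sl Discrete Math.} 312 (2012), 3498--3501.

\bibitem{tri} E. Ghorbani, A. Mohammadian, and B. Tayfeh-Rezaie, Maximum order of triangle-free graphs with a given rank, arXiv:1404.3553.

\bibitem{gmt} E. Ghorbani, A. Mohammadian, and B. Tayfeh-Rezaie, On order and rank of graphs, {\sl Combinatorica} 35 (2015), 655--668; arXiv:1201.3060.

\bibitem{ham} W.H. Haemers and M.J.P. Peeters, The maximum order of adjacency matrices with a given rank, {\sl Des. Codes Cryptogr.} 65 (2012), 223--232.

\bibitem{lov} A. Kotlov and L. Lov\'asz, The rank and size of graphs, {\sl J. Graph Theory} 23 (1996), 185--189.

\bibitem{kra} K. Kranthi Priya and K.C. Sivakumar, Open problems on the null space and image space of the adjacency matrix, arXiv:2611.08244.

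\bibitem{kup} A. Kupavskii and S. Weltge, Binary scalar products, arXiv:2008.07153.

\bibitem{sei} J.H. van Lint and J.J. Seidel, Equilateral point sets in elliptic geometry, {\sl Indag. Math.} 28 (1966), 335--348.

\bibitem{ls} L. Lov\'asz and M. Saks, Lattices, M\"obius functions and communication complexity, {\sl Proc. 29th IEEE Symposium on Foundations of Computer Science} (1988), 81--90.

\end{thebibliography}

\end{document}
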